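# Graph-Based Pulse Representation with Exact Verification and Near-Optimal Lowering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Graph-based pulse representations such as `pulselib` describe long, phase-synchronized experiments compactly. They reach hardware through template matching, which can reject a playable pulse and gives no guarantee on program size. In this work, we attach clock shifts to the pulses that cause them and obtain two algorithms that never unroll the graph. Both apply when no parallel branch shifts a clock that another branch reads. The first decides, in randomized polynomial time, whether two schedules emit the same signals for all values of their variables in a timing domain. The second lowers a channel to an idealized sequencer with subroutines and a phase register. It succeeds whenever the signal is playable, and its output is within a logarithmic factor of the smallest program that plays the signal. Its running time is polynomial in the size of the graph, the number of simultaneous branches, and the size of that smallest program. Hardness results account for the main hypotheses. We apply the algorithms to Stark-shifted gates, shelving, and interleaved pulse trains.

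## I. Introduction

Calibration, dynamical decoupling, and analog simulation build long experiments from a few pulse shapes. The `pulselib` representation of Dalvi, Riesebos, Whitlow, and Brown [1] stores such experiments as directed acyclic graphs (DAGs) with variables and reference clocks. Because subgraphs can be shared, a small graph can describe exponentially many pulses.

This compactness does not carry over to analysis or realization. The simplification passes of [1] do not decide whether two graphs describe the same signal. Its maximal munch visitors produce linear output and accept only the graph shapes they were written to match. Pulse-dependent frequency shifts must be entered separately, as clock sequences.

In this work, we give algorithms whose guarantees refer to the emitted signal. Our contributions are:

1. A representation in which clock phases are derived from the pulses, including shaped pulses that shift several clocks (Section III).
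2. A randomized polynomial-time equivalence test that runs before amplitudes, frequencies, phases, or durations are substituted (Theorem 1).
3. A complete lowering algorithm whose output is within a logarithmic factor of the optimum over all sequencer programs (Theorem 2).
4. An output-sensitive conversion of products and clock sequences to our representation (Theorem 3), and hardness results for the unrestricted problems (Theorem 4).

The results are theoretical, and we report no implementation.

## II. Motivation

Reference [1] divides the pulse layer into creation, representation, and realization. The closest later work on realization is by Alnas, Dalvi, and Brown [2], who implement `pulselib` munchers for the AD9910 and the Octet RFSoC. These munchers match templates. For example, the sum of two pulse trains that never overlap needs only one tone, but it does not have the shape of the single-tone template.

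Malarchick's qconform [3] checks device limits in exact arithmetic. Its input has no loops, and it does not search for another program with the same output. Sequencers with subroutines [4] and gate compression [5] reduce memory use, and Rovara et al. [6] argue for compiling without unrolling. Ross and Wesley [7] study parameterized equivalence at the gate level. We know of no earlier pulse compiler with a size guarantee relative to all programs for the same signal. Table I summarizes the comparison.

**Table I.** Features of the closest pulse-level tools.

| Feature | `pulselib` [1], [2] | qconform [3] | This work |
|---|---|---|---|
| Stark-shifted clocks derived from pulses | N | N | Y |
| Signal equivalence before substitution | N | N | Y |
| Complete lowering, within a device model | N | N | Y |
| Program size near the optimum | N | N | Y |
| Word-length and timing limits | Partly | Y | N |
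| Implemented | Y | Y | N |

We borrow tools from algebraic complexity and string compression. Comparing compressed strings through generating polynomials is a known technique [8]. Zero testing by random algebraic conjugates is due to Chen and Kao [9] and Blömer [10], and was developed for roots of unity by Balaji et al. [11]. Small grammars are obtained from Lempel–Ziv parses by Rytter [12] and Charikar et al. [13], and such parses can be computed from a given grammar [14].

These tools do not apply directly. A pulse graph is not a grammar for its instruction stream: branches overlap, pieces merge or cancel, and each copy of a subgraph can have a different phase. Sections IV and V address these differences.

## III. Architecture

### A. Scalars

Let $\theta\in\mathbb R^r$ be the vector of variables, and write $\mathrm e(x)=\exp(2\pi i x)$. Scalars are polynomials in $\theta$ with rational coefficients, and durations are affine in $\theta$. All polynomials in a graph have total degree bounded by a fixed constant. The *size* $n$ of a graph is the length of its description, with numbers in binary. We usually omit $\theta$ from the notation.

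### B. Waveforms

A graph has $m$ clocks, whose idle frequencies form a vector of scalars $\nu$. Its leaves are *atoms*. An atom $y$ has:

- a duration $d_y$;
- a *shift* $S_y(u)\in\mathbb Q[u,\theta]^m$, the extra phase it has added to the clocks at local time $u$;
- a list of *terms*, each consisting of a channel, a vector $c\in\mathbb Z^m$, and polynomials $P,R,\Phi\in\mathbb Q[u,\theta]$.

Let $\psi(t)$ be the vector of clock phases, defined below. At local time $u\in[0,d_y)$ and global time $t$, a term emits

$$P(u)\,\exp(R(u))\;\mathrm e\big(\Phi(u)+c\cdot\psi(t)\big). \tag{1}$$

Signals are complex, and the physical output is the real part. The choice $c=0$ is the absolute phase mode of [1], and a unit vector $c$ is its continuous mode. An atom without terms is silent. A silent atom of zero duration with a constant shift is a frame rotation.

Equation (1) covers constants, ramps, polynomials, Gaussians, sines with polynomial frequency or phase modulation, and products of these. Triangles and splines are sequences of atoms. We do not cover division, fractional powers, or modulation of a phase by a waveform that is not piecewise polynomial.

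### C. Schedule

There are three operator nodes.

- $\mathrm{Seq}(a,b)$ starts $b$ when $a$ ends, and has duration $d_a+d_b$.
- $\mathrm{Sum}(a,b)$ starts both together, and has duration $\max(d_a,d_b)$. It also serves as the parallel context.
- $\mathrm{Scale}(\alpha,a)$ multiplies the output of $a$ by the scalar $\alpha$.

A $K$-fold repetition takes $O(\log K)$ nodes by doubling. A graph whose only operator is Seq is a *chain*. The *width* $w$ is 1 at an atom, the maximum over the children at Seq and Scale, and their sum at Sum.

To define the signal, unfold the DAG into a tree, so that each occurrence $y$ of an atom has a start time $t_y$. Set

$$\psi(t)=\nu t+\sum_{y:\;t_y\le t}S_y\big(\min(t-t_y,d_y)\big). \tag{2}$$

The signal $f$ on a channel is the sum of (1) over all occurrences of terms on that channel. Our algorithms never construct this tree.

A graph is *race-free* if, at every Sum node, $c\cdot S_y$ is the zero polynomial whenever $c$ belongs to a term below one child and $y$ is an atom below the other. This can be checked in polynomial time. Parallel branches may read a common clock. They may also both shift a clock that is read only before or after them. Every chain is race-free.

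A *timing domain* is a set $D\subseteq\mathbb R^r$ with nonempty interior, together with a designated child of each Sum node. Throughout $D$, all durations must be nonnegative and each designated child must be at least as long as its sibling. All node durations are then affine on $D$. The pulses inside the two children may still interleave in different orders at different points of $D$. When durations are numbers, we can take $D=\mathbb R^r$.

Fix a channel. Let $s_v$ be the total shift of node $v$. It equals $S_y(d_y)$ at an atom and the sum over the children at an operator. For an atom $y$, let $g_{y,c}(u)$ be the sum of

$$P(u)\exp(R(u))\,\mathrm e\big(\Phi(u)+c\cdot(\nu u+S_y(u))\big)$$

over its terms on this channel with vector $c$. Define

$$
\begin{aligned}
f_{y,c}&=\mathbf 1_{[0,d_y)}\,g_{y,c},\\
f_{\mathrm{Scale}(\alpha,a),c}&=\alpha f_{a,c},\\
f_{\mathrm{Sum}(a,b),c}&=f_{a,c}+f_{b,c},\\
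f_{\mathrm{Seq}(a,b),c}(t)&=f_{a,c}(t)+\mathrm e\big(c\cdot(\nu d_a+s_a)\big)\,f_{b,c}(t-d_a).
\end{aligned}\tag{3}
$$

**Lemma 1.** *In a race-free graph, $f=\sum_c f_{\mathrm{root},c}$.*

*Proof.* Consider a term with vector $c$ in an occurrence $y$ that is playing at time $t=t_y+u$. Take any other occurrence $y'$ and their lowest common ancestor. If the ancestor is a Sum, then $y'$ adds nothing to $c\cdot\psi(t)$. If it is a Seq with $y'$ on the right, then $y'$ has not started. If it is a Seq with $y'$ on the left, then $y'$ has ended and adds $c\cdot S_{y'}(d_{y'})$. Hence

$$c\cdot\psi(t)=c\cdot(\nu u+S_y(u))+\sum_a c\cdot(\nu d_a+s_a),$$

where $a$ ranges over the left children of the Seq nodes at which the path to $y$ turns right. These are exactly the factors collected by (3). ∎

## IV. Transformations

### A. Edge Transform

We describe a signal by the functions that are switched on at its edges. Let $H=\mathbf 1_{[0,\infty)}$. For a finite sum

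$$f(t)=\sum_j H(t-\tau_j)\,J_j(t-\tau_j)$$

with entire functions $J_j$, define the *edge transform*

$$\hat f(x,u)=\sum_j \exp(x\tau_j)\,J_j(u),\qquad x,u\in\mathbb R .$$

This resembles the Laplace transform of a piecewise function. The shapes $J_j$ are left unintegrated, so Gaussians and chirps cause no difficulty.

**Lemma 2.** *$f=0$ if and only if $\hat f=0$.*

*Proof.* Merge summands with equal $\tau_j$. Distinct exponentials in $x$ are linearly independent, so $\hat f=0$ exactly when every merged $J_j$ is zero. In that case $f=0$. Otherwise, take the least $\tau_j$ with $J_j\ne0$. On a short interval after $\tau_j$, $f$ equals a nonzero entire function, so $f\neq0$. ∎

The transform is therefore well defined, linear, and injective. A delay by $d$ multiplies it by $\exp(xd)$. The transform of $\mathbf 1_{[0,d)}g$ is

$$g(u)-\exp(xd)\,g(u+d). \tag{4}$$

None of these rules depends on the order of the edges. This is what lets us leave durations unsubstituted.

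### B. Equivalence

A *network* is a DAG with a source and a sink whose arcs carry weights $\gamma\,\mu\,\exp(R)\,\mathrm e(\Phi)$. Here $\gamma$ is rational, $\mu$ is a monomial, and $R,\Phi$ are explicitly listed rational polynomials in real variables. The *value* of a network is the sum, over source-to-sink paths, of the products of the weights. Parallel connection adds values, series connection multiplies them, and negating every $\Phi$ conjugates the value.

**Lemma 3.** *Whether the value of a network is identically zero can be decided in randomized polynomial time. A zero value is always recognized.*

*Proof.* We reduce the question to a single algebraic number and then use the random-conjugate test of [9]–[11].

*Step 1: a polynomial identity.* Let $q$ be a common denominator of all rational numbers in the network, and let $\zeta=\mathrm e(1/q)$. For each monomial $\mu$ in some $R$, including $\mu=1$, introduce a symbol $X_\mu$ for $\exp(\mu/q)$. For each nonconstant monomial $\mu$ in some $\Phi$, introduce $Y_\mu$ for $\mathrm e(\mu/q)$. The value becomes a Laurent polynomial $F$ over $\mathbb Q(\zeta)$ in these symbols and the original variables.

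We claim that the value vanishes identically only if $F=0$. We use the classical fact that exponentials of distinct complex polynomials without constant term are linearly independent over the polynomial ring. To see this, restrict a supposed relation to a generic line through the origin. Divide by one exponential and differentiate until its coefficient disappears. The other terms survive, because $P'+PQ'\ne0$ when $P$ and $Q'$ are nonzero polynomials. Induction on the number of terms gives a contradiction.

Distinct monomials in the $X_\mu,Y_\mu$ with $\mu\neq1$ are exponentials of this kind. If the value vanishes, each of their coefficients therefore vanishes at $X_1=\exp(1/q)$. That number is transcendental, so $F=0$.

*Step 2: one root of unity.* Suppose $F$ has $V$ indeterminates. Summing over the arcs gives a bound $E$, of polynomial bit length, on the absolute values of its exponents. Take the least $h\ge1$ with $2^{h-1}\ge(2E+1)^V$, and put $\xi=\mathrm e(1/(2^hq))$. Substitute $\xi^{(2E+1)^j}$ for indeterminate number $j$, where $0\le j<V$.

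Distinct monomials receive distinct integer exponents of $\xi$, and these differ by less than $(2E+1)^V$. With $\varphi$ denoting Euler's function, the degree of $\xi$ over $\mathbb Q(\zeta)$ is $\varphi(2^hq)/\varphi(q)\ge2^{h-1}$. Thus the resulting number $\beta$ is zero exactly when $F=0$. Since $\zeta=\xi^{2^h}$, every arc now carries a rational multiple of a power of $\xi$.

*Step 3: a random conjugate.* Let there be $k$ arcs, and let $K\ge1$ bound every $|\gamma|$. Then $q^k\beta$ is an algebraic integer whose conjugates have modulus at most $B=(2qK)^k$. If it is nonzero, its norm has modulus at least 1. At least half of the automorphisms of $\mathbb Q(\xi)$ therefore send it to a number of modulus at least $1/B$.

Choose a uniform unit $a$ modulo $2^hq$ by rejection sampling. This is efficient because $\varphi(L)/L\ge1/(1+\log_2L)$ for all $L$. Replace $\xi$ by $\xi^a$, evaluate $q^k\beta$ to within $1/(4B)$, and answer "nonzero" if the result has modulus above $1/(2B)$.

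An error $\eta\le1$ in each root of unity changes the result by at most $k2^kB\eta$, so polynomially many bits suffice. The path sum is computed in one topological pass. Repetition reduces the probability of missing a nonzero value. ∎

**Theorem 1.** *Given two race-free graphs of total size $n$ with a common timing domain $D$, one can decide whether they emit the same signals for every $\theta\in D$ in time $\mathrm{poly}(n,\log(1/\varepsilon))$. Equivalent graphs are always accepted. Inequivalent graphs are accepted with probability at most $\varepsilon$.*

*Proof.* Fix a channel and apply the edge transform to (3). This gives a network in $(x,u,\theta)$ with one vertex for each pair $(v,c)$. The source is joined to the vertices $(\mathrm{root},c)$. The arc from a Seq node to its right child has weight

$$\exp(xd_a)\,\mathrm e\big(c\cdot(\nu d_a+s_a)\big).$$

Scale nodes contribute $\alpha$, split into monomials, and the other operator arcs have weight 1. Atoms are joined to the sink by the terms of (4).

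Degrees are bounded, and the coefficients of $d_v$ and $s_v$ arise from at most $n$ rounds of addition. The network therefore has polynomial size. By Lemma 1, its value is $\hat f$ on $D$.

Subtract the networks of the two graphs. By Lemma 2, the signals agree throughout $D$ exactly when the difference vanishes on $\mathbb R^2\times D$. The difference is analytic and $D$ has nonempty interior, so this holds exactly when it vanishes identically. Apply Lemma 3 to each channel. ∎

To compare only the real parts, add to each network its conjugate.

### C. Windows

Now let the graph have no variables. Choose a time unit in which all durations are integers. The total duration $N$ satisfies $\log N=\mathrm{poly}(n)$.

For an integer $a\in[0,N)$, the *germ* $g_a$ is the entire function with $f(a+u)=g_a(u)$ for $0\le u<1$. It has a normal form

$$g_a(u)=\sum_{Q,j}\lambda_{Q,j}\,u^j\exp(Q(u)), \tag{5}$$

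where the $Q$ are distinct polynomials with $Q(0)=0$. The coefficients are unique, by the independence used in Lemma 3.

**Lemma 4.** *For a race-free graph of width $w$ and integers $0\le a<b\le N$, one can construct in time $\mathrm{poly}(n,w)$ networks for the coefficients in (5) and for the edge transform of $\mathbf 1_{[a,b)}f$.*

*Proof.* Call an occurrence of a node $v$ *active* if $t_v\le a<t_v+d_v$. The active occurrences form a subtree in which every Seq has at most one child. This subtree has at most $w$ leaves and depth at most $n$, so we can traverse it.

By (3), an occurrence of $v$ contributes $\alpha\sum_c\mathrm e(c\cdot\phi)f_{v,c}(t-t_v)$ to $f$. The quantities $\alpha$, $\phi$, and $t_v$ are accumulated along its path. Adding the active atoms and collecting equal exponents gives (5).

An inactive child of an active occurrence either ends by time $a$ or starts after it. Thus $\mathbf 1_{[0,a)}f$ is the sum of the inactive children that have ended and the truncated active atoms. There are $O(nw)$ summands, and each has a network by (4) or the proof of Theorem 1. Subtract this prefix from the prefix at $b$, which is $f$ itself if $b=N$. ∎

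## V. Realization

### A. Device Model

A device has a *library* $\mathcal L$ of entire functions. It contains 0 and is closed under time translation and multiplication by complex numbers of modulus 1. We assume that membership can be decided in polynomial time from the list of pairs $(Q,j)$ with nonzero coefficient in (5). An example is the set of sums of at most $k$ tones $P(u)\,\mathrm e(\Phi(u))$, with complex envelopes $P$ and real phases $\Phi$ of prescribed maximum degrees. One tone with constant $P$ and linear $\Phi$ is an ideal direct digital synthesizer.

Each channel has a phase register $\omega$, initially 1. An *instruction* is a triple $(\rho,g,d)$ with $|\rho|=1$, $g\in\mathcal L$, and $d>0$. It replaces $\omega$ by $\rho\omega$ and then plays $\omega g(u)$ for $0\le u<d$.

A *straight-line program* (SLP) is an acyclic list of rules, each of which is a letter or the concatenation of two earlier rules. Its size is the number of rules. A *sequencer program* is an SLP whose letters are instructions, so its rules are subroutines.

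A *segment* of $f$ is a maximal interval $[a,b)\subseteq[0,N)$ on which $f$ equals one entire function. It is *silent* if that function is zero and *sounding* otherwise. Segment endpoints are integers, and no two silent segments are adjacent. Let $\sigma$ be the number of segments. Let $M^*$ be the least size of a sequencer program that plays $f$ on $[0,N)$, with $M^*=\infty$ if there is none.

**Theorem 2.** *Given a channel of a race-free graph without variables, of size $n$ and width $w$, and a budget $M$, a randomized algorithm does one of the following in time $\mathrm{poly}(n,w,M,\log(1/\varepsilon))$:*

1. *It returns a sequencer program of size $O(M^*\log 2\sigma)$ that plays $f$ exactly.*
2. *It reports that $M^*>M$.*

*Its answer is correct with probability at least $1-\varepsilon$.*

By doubling $M$, every playable signal is lowered in time polynomial in $n$, $w$, and $M^*$, even when $\sigma$ is exponential. Instruction parameters are returned exactly, as networks and quotients of networks.

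The proof encodes the segments as a word and compresses that word without listing it. We give the compression step first.

### B. Parsing an Implicit Word

A *timed word* has $\sigma$ letters, each of which determines a positive integer duration. The letters occupy consecutive intervals that partition $[0,N)$. We access the word through two operations.

- $\mathrm{Locate}(t)$ returns the interval of the letter that covers the integer time $t$.
- $\mathrm{Equal}(I,I')$ decides whether two intervals made of whole letters spell the same word.

A *copy parse* splits a word into phrases. Each phrase is a single letter or occurs within the concatenation of the earlier phrases. We use two published results.

- **Rytter [12].** A copy parse with $z$ phrases of a word of length $\sigma$ can be converted into an SLP of size $O(z\log2\sigma)$ in time $\mathrm{poly}(z,\log\sigma)$.
- **Lifshits [15].** Given SLPs for a pattern and a text, the number of occurrences of the pattern can be computed in polynomial time.

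We also use the elementary fact that descending through an SLP yields an SLP for any factor, and converts between letter positions and times.

**Lemma 5.** *Let $z$ be the least number of phrases in a copy parse of a timed word. Using Locate and Equal, one can produce such a parse from left to right. The first $k$ phrases take expected time $\mathrm{poly}(k,\log N)$. Consequently, one obtains an SLP of size $O(z\log 2\sigma)$, with each letter represented by one of its occurrences.*

*Proof.* Let $X$ be the part already parsed, stored as an SLP by Rytter's construction, and let $Y$ be the remainder. The next phrase is the longest prefix of $Y$ that occurs in $X$, or one letter if there is none. A suffix of an admissible phrase is admissible at its own position. By induction, this greedy parse is never behind any other parse, so it has $z$ phrases.

It remains to find the next phrase. For a position $j$ in $X$, let $\ell(j)$ be the length of the longest common prefix of $Y$ and the suffix of $X$ at $j$. We compute $\ell(j)$ by binary search. To test a candidate length, read the duration of the corresponding factor from $X$. Check with Locate that $Y$ has a letter boundary after this duration, and then call Equal.

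There can be exponentially many positions $j$, so we maximize $\ell(j)$ by sampling. Maintain a length $\ell$, initially 0, and an occurrence in $X$ of the first $\ell$ letters of $Y$. Repeat the following steps.

1. If $Y$ has no further letter, stop. Otherwise compare its next letter with the distinct letters of $X$, of which there are at most $k$. If it is new, stop.
2. Append this letter to the known occurrence. This gives an SLP for the first $\ell+1$ letters of $Y$, whose occurrences in $X$ form the set $J=\{j:\ell(j)>\ell\}$.
3. Count $J$ with Lifshits's algorithm, and stop if it is empty.
4. Choose a uniform rank in $J$. Find the occurrence $j$ of that rank by binary search, counting occurrences in prefixes of $X$. Set $\ell=\ell(j)$.

With probability at least $1/2$, the chosen $j$ is in the upper half of $J$ when $J$ is ordered by $\ell(\cdot)$. The next set is then at most half as large. The expected number of rounds is $O(\log 2\sigma)$, and at termination $\ell$ is maximal. ∎

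### C. Pipeline

A word that recorded the absolute phase of every segment could be incompressible even for a periodic pulse train. We therefore record phases relative to the preceding sounding segment.

The *segment word* of $f$ has one letter per segment. A silent segment of duration $d$ has the letter $(d)$. A sounding segment has the letter $(d,[h,g])$. Here $g$ is the germ at its start, and $h$ is the germ at the start of the previous sounding segment, or 0 if there is none. The bracket denotes the pair up to a common factor of modulus 1.

**Lemma 6.** *If a sequencer program of size $M$ plays $f$, then the segment word has a copy parse with at most $5M$ phrases.*

*Proof.* Traverse the derivation tree from left to right, expanding each concatenation rule only at its first occurrence. The pruned tree has at most $M$ leaves, and they partition $[0,N)$ into intervals. Assign each segment to the interval that contains its start. We show that each interval $I=[a,b)$ needs at most five phrases.

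If the leaf is an instruction, no segment starts in $(a,b)$. So $I$ receives at most one letter.

Otherwise the leaf repeats a rule whose first execution has ended. Two executions of a rule differ only in their start times and initial register values. Hence

$$f(t)=\omega f(t-s)\quad\text{for }t\in I,$$

where $|\omega|=1$ and $I-s\subseteq[0,a)$. A point $t\in(a,b)$ starts a segment exactly when $t-s$ does, and their germs differ by the factor $\omega$.

If no sounding segment starts in $(a,b)$, then $I$ receives at most two letters. Otherwise let $a_1$ be the first such start. At most three letters start in $[a,a_1]$: one at $a$, one silent letter, and one at $a_1$. Make each of these, and the last letter assigned to $I$, a separate phrase.

Every remaining segment starts after $a_1$ and ends before $b$. Its previous sounding segment starts at or after $a_1$. Its letter therefore equals the letter that starts $s$ earlier. The remaining letters are consecutive, as are their earlier copies, and so they form one phrase. ∎

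**Lemma 7.** *Locate and Equal for the segment word can be computed in randomized time $\mathrm{poly}(n,w)$.*

*Proof.* By Lemmas 2–4, we can test whether $f(s)=g_t(s-t)$ throughout a given window with integer endpoints. Binary search on each endpoint finds the segment containing $t$. This implements Locate. At most two further calls find the previous sounding segment.

To compare $[h,g]$ with $[h',g']$, list the coefficients (5) of the pairs as vectors $v,v'$ over a common index set. These differ by a factor of modulus 1 exactly when

$$v_j\overline{v_k}=v'_j\overline{v'_k}\quad\text{for all }j,k.$$

Each equation is a network identity. We can therefore compare single letters.

For Equal, first compare the durations of the intervals and their first letters. If the first letters are equal and silent, remove them and compare the next letters, if any. What remains is a pair $[a,a+d)$ and $[a',a'+d)$ beginning with the same sounding letter. In particular, $g_{a'}=\omega g_a\ne0$ with $|\omega|=1$. We claim that the two words agree exactly when

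$$f(a'+t)=\omega f(a+t)\quad\text{for }0\le t<d. \tag{6}$$

If (6) holds, the windows have the same segment boundaries, and corresponding germs differ by $\omega$. Every later sounding segment has its predecessor inside the window, so the letters agree.

Conversely, equal letters have equal durations. Also, $[h,g]=[h',g']$ and $h'=\omega h\neq0$ force $g'=\omega g$. Induction over the sounding segments gives (6).

Finally, write $\omega=\lambda'/\lambda$, where $\lambda$ is a nonzero coefficient of $g_a$ and $\lambda'$ is the corresponding coefficient of $g_{a'}$. After multiplication by $\lambda$, (6) is decided by Lemmas 2–4. ∎

*Proof of Theorem 2.* Run Lemma 5 on the segment word, using Lemma 7. If more than $5M$ phrases are needed, Lemma 6 shows that $M^*>M$. Otherwise we obtain an SLP with at most $5M$ distinct letters.

Test the germ $g$ of each sounding letter for membership in $\mathcal L$. In any program that plays $f$, each segment overlaps some instruction on an interval. By analyticity, its germ is a translate of a library function times a factor of modulus 1. A failed test therefore shows that $M^*=\infty$.

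Suppose all tests pass. Group the nonzero germs in the letters into classes up to factors of modulus 1, using the test in Lemma 7. Choose a representative $g^\circ$ of each class, and write $g=\chi(g)\,g^\circ$. Replace letters by instructions as follows:

$$(d)\mapsto(1,0,d),\qquad (d,[h,g])\mapsto\big(\chi(g)/\chi(h),\;g^\circ,\;d\big).$$

For $h\ne0$, the ratio depends only on the class $[h,g]$. The letter with $h=0$ occurs only once. For it we use the actual germ and set $\chi(0)=1$.

The ratios telescope, so the register equals $\chi(g)$ while a segment with germ $g$ is playing. The program thus plays $f$. By Lemma 6 the parse has at most $5M^*$ phrases, so the program has size $O(M^*\log2\sigma)$.

With correct zero tests, the expected running time is polynomial. Stop a run at twice this bound, and restart up to $O(\log(1/\varepsilon))$ times. Amplifying the polynomially many zero tests then makes the total failure probability at most $\varepsilon$. ∎

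Three variants follow.

*Instruction tables.* Without subroutines, every segment boundary must be an instruction boundary. One instruction per segment is therefore exactly optimal. Repeated calls to Locate produce this table in time $\mathrm{poly}(n,w,\sigma)$.

*Counted loops.* A loop with count at most $K$ can be replaced by $O(\log K)$ rules. Against programs with such loops, the guarantee loses a further factor $O(\log K)$.

*Late substitution.* If durations are numbers, the other parameters may remain variables, with every test performed identically in $\theta$. A run finds finitely many expressions to be nonzero, namely networks and differences of exponents $Q$. At any $\theta$ where they all stay nonzero, the run is also a correct run for the substituted graph. The excluded values form a set of measure zero, because the expressions are analytic. Outside that set, the one returned program is correct and meets the size bound.

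### D. Products and Clock Sequences

The representation of [1] also allows products of sequences and free-standing clock sequences. In our terms, a clock sequence is a chain of silent atoms with linear shifts. It runs in parallel with the pulses that read it, which creates a race. Lemma 5 removes both constructs.

Take two chains whose atoms have positive integer durations. Identify identical atoms, and pad the chains to equal length. Cut the time axis wherever an atom of either chain starts. Label each piece with its duration and, for each chain, the current atom and the offset into it. Call the result the *joint word*.

**Theorem 3.** *Suppose two chains of total size $n$ have a joint word with $\sigma$ letters that has an SLP of size $M$. Without being given that SLP, one can construct in expected time $\mathrm{poly}(n,M)$ a chain with $O(M\log2\sigma)$ nodes that has the same signals and clock phases as their Sum, even if the Sum has races. The same holds for their pointwise product.*

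*Proof.* Locate is computed by descending through both chains. Two intervals of equal duration spell the same joint word exactly when their first letters agree and, in each chain, they meet the same sequence of atoms. Indeed, these data determine all later cuts and offsets. The sequences of atoms are factors of SLPs, so Lifshits's algorithm decides Equal.

The pruning in Lemma 6 turns an SLP of size $M$ into a copy parse with at most $M$ phrases. Lemma 5 therefore gives an SLP of the stated size.

Replace each of its letters by one atom. A constituent atom at offset $o$ contributes its terms with $u$ replaced by $o+u$. It contributes the shift $S(u)$ if $o=0$, and $S(o+u)-S(o)$ otherwise. These shifts telescope, so (2) is preserved. For a Sum, join the two lists of terms. For a product, multiply the terms pairwise on each channel, adding their vectors $c$. ∎

The parameter $M$ can be exponential in $n$, since interleaving does not preserve SLP compression [16].

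### E. Limits

**Theorem 4.** *Each of the following problems is coNP-hard.*

1. *Equivalence of graphs without variables, if one Sum of two chains may have a race, or if one product of two chains is allowed.*
2. *Deciding whether any single-tone program plays a race-free graph of width 2.*
3. *Equivalence of race-free graphs for all $\theta\in[0,1]^r$, if the longer child of a Sum may depend on $\theta$.*

*Proof.* For the first two parts, we adapt the standard encoding of Subset Sum in compressed words [17]. Take positive integers $a_1,\dots,a_k$ and a target $0\le b\le\sum_i a_i$. Put $L=1+\sum_i a_i$ and $p_i=2^{i-1}L+a_i$.

Chain $A$ has unit-length pulses starting at $jL+b$ for $0\le j<2^k$. It takes $O(k)$ nodes. Chain $B_0$ is one unit-length pulse. Chain $B_i$ consists of $B_{i-1}$, silence until time $p_i$, and $B_{i-1}$ again. This is well defined because $B_{i-1}$ has duration

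$$1+\sum_{j<i}p_j\le2^{i-1}L<p_i.$$

The pulses of $B=B_k$ start at $jL+\sum_i y_ia_i$, where the $y_i$ are the binary digits of $j$. Thus pulses of $A$ and $B$ overlap exactly when the Subset Sum instance has a solution.

For part 1, let the pulses of $A$ emit $\mathrm e(\psi(t))$ for a single clock $\psi$. Let the pulses of $B$ emit nothing and have shift $S(u)=u$. Each completed pulse of $B$ adds one whole cycle, which has no effect. So $\mathrm{Sum}(A,B)$ is equivalent to $A$ exactly when there is no overlap. If instead all pulses have the constant value 1, the product is zero exactly when there is no overlap.

For part 2, let the pulses of $A$ and $B$ emit $\mathrm e(u)$ and $\mathrm e(2u)$, with no clocks. Their sum is playable with one tone exactly when there is no overlap.

For part 3, take a 3-CNF formula with $k$ clauses. Represent a positive or negative literal by a delay of duration $\theta_i$ or $1-\theta_i$. Represent a clause by the Sum of its literals, and let $T$ be the sequence of all clauses. A satisfying assignment gives $d_T=k$. Conversely, $d_T>k-\frac12$ forces every clause to contain a literal of duration above $\frac12$, and rounding $\theta$ satisfies the formula.

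Let $Z$ be a delay of duration $k-\frac12$, and let $U$ be a unit pulse. Then $\mathrm{Seq}(\mathrm{Sum}(T,Z),U)$ and $\mathrm{Seq}(Z,U)$ agree for all $\theta$ exactly when the formula is unsatisfiable. ∎

Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, parts 1 and 3 show that neither hypothesis of Theorem 1 can be dropped. Every playable signal has $M^*\le2N$, so under the same assumption part 2 rules out replacing $M$ by $\log M$ in the running time of Theorem 2.

## VI. Applications

### A. Pulse-Dependent Clock

Suppose a gate with real polynomial envelope $A(u)$ shifts the qubit frequency by $\kappa A(u)^2$. Its atom has

$$S(u)=\kappa\int_0^uA(v)^2\,dv .$$

For a linear ramp this phase is cubic, so no finite sequence of constant-frequency clocks represents it exactly. Here it is declared once, and (2) accounts for every use of the gate.

As an example of verification, take $K$ square pulses of duration $d>0$, separated by gaps $\tau$, with idle frequency $\nu$ and Stark shift $\delta$. Equations (3) and (4) give

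$$\hat f=\mathrm e\big((\nu+\delta)u\big)\Big(1-\exp(xd)\,\mathrm e\big((\nu+\delta)d\big)\Big)\sum_{j=0}^{K-1}\exp\big(jx(d+\tau)\big)\,\mathrm e(j\phi),$$

where $\phi=\nu(d+\tau)+\delta d$. A backend that rotates its register by $\mathrm e(\phi')$ between pulses gives the same expression with $\phi'$ in place of $\phi$. For $K\ge2$, it is correct exactly when $\phi'-\phi$ is an integer.

Theorem 1 makes such comparisons automatically, in time polynomial in $\log K$, with $\nu,\delta,d,\tau$ unsubstituted. It applies to any compiler's output whose instructions are sums of terms (1) with scalar rotation angles. Such a program is a chain with one clock of idle frequency zero.

Existing clock sequences can also be imported. Suppose each clock piece spans one pulse or gap and is determined by that atom, as in the gate example of [1]. The joint word is then a relabeling of the pulse chain, so $M\le n$ in Theorem 3. The conversion takes polynomial time, however the clock sequence was grouped into subgraphs.

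### B. Shelving and Qudits

Assign one clock to each of the levels $|0\rangle,|1\rangle,|0'\rangle,|1'\rangle$. A tone that couples levels $j$ and $k$ reads $\psi_k-\psi_j$. Each pulse may shift all four levels, and simultaneous transfer tones belong to one atom.

A shelving experiment is then a chain, so it is race-free for any shifts. The phases of all transitions remain consistent because they are differences of the same level phases. This covers the combination of shelving and Stark shifts that [1] leaves to multiple clock sequences. The same construction works for any number of levels.

### C. Interleaved Pulse Trains

Consider $k$ periodic trains on one channel of duration $2^k$, all reading a clock of frequency $\nu$. Train $j$ has unit-length pulses of amplitude $j$ at the times congruent to $2^{j-1}$ modulo $2^j$. Their sum is a graph with $O(k^2)$ nodes and width $k$.

This graph does not match a single-tone template, although its pulses never overlap. Adjacent pulses have different amplitudes, so every instruction table needs $2^k$ entries.

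A short sequencer program nevertheless exists. Let $x_j$ be the instruction $(\mathrm e(\nu),\,j\,\mathrm e(\nu u),\,1)$, and define

$$R_1=x_1,\qquad R_j=R_{j-1}\,x_j\,R_{j-1}.$$

One silent unit followed by $R_k$ plays the signal, so $M^*=O(k)$. For $j\ge2$, the subroutines $R_j$ correspond to no node of the input graph. Given only that graph, Theorem 2 finds a program of size $O(k^2)$ in time polynomial in $k$. This is exponentially smaller than the output of any lowering to a linear list of segments.

## VII. Conclusion

Attaching clock shifts to pulses makes phase tracking local to the graph whenever parallel branches do not race. The edge transform then decides equivalence before substitution. Applied to time windows, it also allows a signal's instruction stream to be compressed without being generated. This gives complete lowering with a logarithmic approximation guarantee.

The guarantees concern exact signals and a device with one phase register per channel. Amplitude limits, minimum instruction lengths, stack depth, and rounding require a separate check, such as that of [3] for the limits it covers. We have not optimized the polynomial running times. Extending Theorem 2 to several independently assignable registers on one channel remains open.
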